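\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\wt}{\mathrm{wt}}

\title{\bf Sliding matrices and the field size of optimal convolutional codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a result on matrices and apply it to convolutional codes. The matrix result gives the exact minimum weight in the image of a block Toeplitz matrix that is built from a given MDS matrix by random scaling. The application concerns codes of rate $k/n$ whose smallest Forney index $\nu$ has multiplicity $m$ and whose distance attains the bound $n(\nu+1)-m+1$. Almeida, Napp and Pinto constructed such codes over fields of doubly exponential size. We show that, for any fixed rate and $k\le n-2$, once $q$ exceeds a polynomial in $\nu$ alone, a noncatastrophic code of this kind with prescribed Forney indices exists over $\F_q$ if and only if an $[n(\nu+1),m]$ MDS block code does. If $m\geq2$ and $n$ exceeds a polynomial in $\nu$, the equivalence holds for every $q$. We also give an algebraic construction for all parameters over every field above a polynomial bound.

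\medskip
\noindent\emph{Keywords:} convolutional code, Forney indices, optimal code, MDS code, field size

\noindent\emph{MSC:} 94B10, 15B33
\end{abstract}

\section{Introduction}

Codes with large distance are often obtained from matrices with many nonzero minors. For block codes one needs a matrix whose maximal minors are all nonzero, and Reed--Solomon codes provide one over a field of about the size of the length. For convolutional codes the relevant matrix is block Toeplitz and has prescribed zeros. Almeida, Napp and Pinto \cite{ANP2016} call a matrix \emph{superregular} when a minor vanishes only if its pattern of zeros forces it to. They used such matrices to construct, for every rate $k/n$ and all Forney indices $\nu_1\leq\dots\leq\nu_k$, a convolutional code with the largest possible distance
\[
d=N-m+1,\qquad N=n(\nu+1),
\]
where $\nu=\nu_1$ and $m$ is the multiplicity of $\nu$. These codes are called \emph{optimal}. The construction of \cite{ANP2016} works in any characteristic, but it uses a field with more than $2^{2^{n(\nu_k+1)+k-2}}$ elements.

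Smaller fields are known when all the indices are $\nu$ or $\nu+1$, that is, for MDS convolutional codes \cite{RS1999}. Smarandache, Gluesing-Luerssen and Rosenthal \cite{SGR2001} constructed such codes of degree $\delta$ over $\F_q$ when
\begin{equation}\label{SGR}
n\mid q-1\qquad\mbox{and}\qquad q-1\geq N+\frac{n\delta}{n-k},
\end{equation}
and asked whether the field can be reduced and the divisibility condition dropped. Chan and Xiong \cite{CX2015} showed that $q\geq n$ suffices when $\delta\leq\min\{k-1,n-k\}$, a range in which $\nu=0$. Other constructions apply to $k=1$ \cite{Justesen1975,GL2006} or to sufficiently low rates \cite{LP2019,ALPR2023}. In the opposite direction, the codewords of degree at most $\nu$ of an optimal code form an $[N,m]$ MDS block code. Gluesing-Luerssen and Schmale \cite{GS2003} used subcodes of this kind to bound $q$ from below.

The aim of this paper is to show that, for long codes, this block code is the only obstruction. Let $k\leq n-2$ and $\theta=n/\lfloor (n-k)/2\rfloor$. We prove (Theorem \ref{main}) that if
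\[
q\geq\big(4\theta(\nu+1)\big)^{64\theta^2},
\]
then \emph{a noncatastrophic optimal code with the given indices exists over $\F_q$ if and only if an $[N,m]$ MDS code exists over $\F_q$}. For a fixed rate $\theta$ is bounded, so the threshold grows neither with $n$ nor with $\nu_2,\dots,\nu_k$. For low rates we reduce the exponent to $1+O(k/n)$, and no exponent below $1$ is possible. When $m\geq2$ and $n$ is polynomially large in $\nu$, the equivalence holds for every $q$ (Corollary \ref{exact}). In that range (\ref{SGR}) is replaced by $q\geq N-1$, which cannot be improved for prime $q$. When $m=1$, a single field serves for arbitrarily long codes of a given rate.

The proof rests on a matrix result that takes the place of superregularity. To exclude a codeword with a given support, it is enough that one among many minors is nonzero. We scale the rows of an encoder at random and show that the probability that all these minors vanish is small enough to be summed over all supports. As in \cite{ANP2016}, each minor is controlled through one dominant term. The use of spare rows to lower a failure probability goes back to work on randomly punctured Reed--Solomon codes \cite{GZ2023,AGL2024}. Here it is carried out with the footprint bound \cite{GH2000}.

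Finally, we adapt the construction of \cite{SGR2001} to arbitrary Forney indices (Theorem \ref{algebraic}). This gives noncatastrophic optimal codes for all parameters, including $k=n-1$, over every field with more than $nd(\delta+1)$ elements.

\section{Convolutional codes}\label{sec:codes}

We collect here the notions that will be needed; see \cite{McEliece1998,LPR2020} for details. Throughout, $\F=\F_q$, its algebraic closure is $\overline{\F}$, block codes are linear, and $[a,b)$ is the set of integers $i$ with $a\leq i<b$.

A \emph{convolutional code} $\cC$ of rate $k/n$, with $1\leq k<n$, is a submodule of $\F[z]^n$ of rank $k$. An \emph{encoder} is a matrix $G(z)\in\F[z]^{n\times k}$ whose columns are a basis of $\cC$. Let $G^{hc}$ be the matrix formed by the leading coefficient vectors of these columns. The encoder is \emph{column reduced} if $G^{hc}$ has rank $k$. Its column degrees $\nu_1\leq\dots\leq\nu_k$ then depend only on $\cC$. They are the \emph{Forney indices} of $\cC$, and their sum $\delta$ is its \emph{degree}.

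\begin{definition}
An encoder $G(z)$ is \emph{basic} if $G(\gamma)$ has rank $k$ for all $\gamma\in\overline{\F}$. Equivalently, every $u\in\F(z)^k$ with $Gu\in\F[z]^n$ lies in $\F[z]^k$. A code with a basic encoder is \emph{noncatastrophic}.
\end{definition}

We list the coefficients of $v\in\F[z]^n$ as a sequence of scalars: $v_{nt+j}$, for $0\leq j<n$, is the coefficient of $z^t$ in component $j$. The weight $\wt(v)$ is the number of nonzero $v_i$, and the \emph{distance} of $\cC$ is the least weight of a nonzero codeword.

Let $\nu$, $m$, $N$ and $d$ be as in the introduction. The codewords of degree at most $\nu$ are the $\F$-linear combinations of the first $m$ columns of a column reduced encoder. They form an $[N,m]$ block code, which we call the \emph{bottom code} of $\cC$. By the Singleton bound the distance of $\cC$ is at most $d$ \cite{McEliece1998,RS1999}.

\begin{definition}[\cite{ANP2016}]
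The code $\cC$ is \emph{optimal} if its distance is $d$.
\end{definition}

Multiplying a column of an encoder by a power of $z$ raises a Forney index and preserves the distance, but the new encoder is not basic. To exclude this device we shall require our codes to be noncatastrophic, a condition that is not imposed in \cite{ANP2016}. The following restrictions on the field come from the argument given in \cite{GS2003} for MDS convolutional codes.

\begin{proposition}\label{necessary}
The bottom code of an optimal code over $\F_q$ is an $[N,m]$ MDS code. If $m\geq2$, such a block code exists only if $q\geq d$. If $m=1$, an optimal code exists only if $q\geq\nu+1$.
\end{proposition}

\begin{proof}
The first claim is immediate. For $m\geq2$ the Griesmer bound gives $N\geq d+\lceil d/q\rceil+m-2$, so $q\geq d$. For $m=1$, let $g$ span the bottom code. Then $g$ and $zg$ span an $[N+n,2]$ code of distance $N$, and the Griesmer bound gives $N/q\leq n$.
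\end{proof}

The question is whether the first of these conditions is also sufficient. The next section contains the matrix theorem with which we answer it.

\section{Sliding matrices}\label{sec:matrices}

In this section we fix integers $1\leq m<h<n$ and $\nu\geq0$; later $h$ will be $k+1$. We keep $N=n(\nu+1)$ and $d=N-m+1$, and put
\[
\rho=\left\lceil\frac{n-h}{2}\right\rceil,\quad \kappa=n-\rho,\quad \theta=\frac n\rho,\quad \lambda=\left\lceil\frac{3N}{\rho}\right\rceil+1,\quad L=\lambda^2 .
\]
Then $h\leq\kappa<n$, $\theta\geq2$ and $6\nu+7\leq\lambda\leq4\theta(\nu+1)$. In particular $L\geq49$. Let $U=\F^m\times\{0\}\subset\F^h$. Let $A\in\F^{N\times m}$ be an \emph{MDS matrix}, meaning that any $m$ of its rows are linearly independent.

\begin{definition}
A matrix $P\in\F^{(N+n)\times h}$, with rows $P_0,\dots,P_{N+n-1}$, \emph{extends} $A$ if its first $m$ columns are $\left[\begin{smallmatrix}A\\0\end{smallmatrix}\right]$. It is \emph{admissible} if, in addition, $Pu$ has at most $\kappa-1$ zero entries for every $u\in\F^h\setminus U$.
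\end{definition}

Given $P$ and multipliers $X=(X_0,\dots,X_{N+n-1})\in(\F^*)^{N+n}$, the \emph{sliding matrix} $\cG$ maps a sequence $u=(u_s)_{s\in\Z}$ of vectors of $\F^h$ to the sequence
\begin{equation}\label{sliding}
(\cG u)_i=\sum_{s}X_{i-ns}P_{i-ns}u_s,\qquad i\in\Z,
\end{equation}
where terms with $i-ns\notin[0,N+n)$ are zero. Thus $u_s$ affects only the rows in $[ns,ns+N+n)$, and only those in $[ns,ns+N)$ if $u_s\in U$.

\begin{theorem}\label{matrix}
Let $P$ be admissible and $q\geq(4\theta(\nu+1))^{64\theta^2}$. If $X$ is uniform in $(\F^*)^{N+n}$, then with probability at least $0.99$ both of the following hold.
\begin{enumerate}
\item[(i)] For every sequence $u$ and every $t\in\Z$, if $\cG u$ has at most $\rho/3$ nonzero entries in $[nt+N,n(t+\lambda))$, then $u_t\in U$ and $u_{t+1}=\dots=u_{t+\lambda-1}=0$.
\item[(ii)] $\wt(\cG u)\geq d$ for every nonzero sequence $u$ of finite support.
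\end{enumerate}
\end{theorem}

We prepare the proof with four lemmas. The first is a form of the footprint bound \cite{GH2000}.

\begin{lemma}\label{footprint}
Let $V\subseteq(\F^*)^r$, let $b,l$ be positive integers, and fix a monomial order in $r$ variables. Suppose that for every set $B$ of fewer than $b$ variables there is a nonzero polynomial over $\overline\F$, vanishing on $V$, whose leading monomial contains no variable of $B$ and has all exponents at most $l$. Then
\[
\frac{|V|}{(q-1)^r}\leq\binom rb\left(\frac{l}{q-1}\right)^b .
\]
\end{lemma}

\begin{proof}
Let $I$ be the ideal of $V$. The monomials that are not leading monomials of elements of $I$ form a basis of the space of functions on $V$, so there are $|V|$ of them. Take one such monomial. Its exponents are less than $q-1$, because $X_x^{q-1}-1\in I$ for every variable $X_x$. Let $B$ be the set of variables in which its exponent is less than $l$. If $|B|<b$, it is divisible by the leading monomial of an element of $I$, which is impossible. Hence $|B|\geq b$, and there are at most $\binom rb l^b(q-1)^{r-b}$ such monomials.
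\end{proof}

Regard now the $X_x$ as variables. Give $X_x$ the weight $(N+n)^2-x^2$, and order monomials by total weight, breaking ties lexicographically. Let $\cG_l$ consist of the $hl$ columns of $\cG$ that multiply $u_0,\dots,u_{l-1}$.

\begin{lemma}\label{leading}
Let $Z_0,\dots,Z_{l-1}$ be sets of $h$ row indices, each set lying entirely before the next. Suppose that, for each $s$, the vectors $P_{i-ns}$ with $i\in Z_s$ are defined and linearly independent. Then the minor of $\cG_l$ on these rows has leading monomial $\prod_s\prod_{i\in Z_s}X_{i-ns}$.
\end{lemma}

\begin{proof}
Expand the minor along the $l$ blocks of columns. There is one term for each map $\varphi:\bigcup_sZ_s\to[0,l)$ with fibres of size $h$ such that all $i-n\varphi(i)$ lie in $[0,N+n)$. This term is
\[
\pm\prod_s\det\big(P_{i-ns}\big)_{\varphi(i)=s}\ \prod_iX_{i-n\varphi(i)} .
\]
Since $\sum_i\varphi(i)^2$ does not depend on $\varphi$, the weight of the monomial is a constant plus $2n\sum_i i\varphi(i)$. Exchanging the values of $\varphi$ at an inversion strictly increases this sum. So the unique maximum occurs at the nondecreasing map, whose fibres are the $Z_s$. Its coefficient is nonzero by hypothesis.
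\end{proof}

For a set $W$ of nonnegative integers, let $V(l,W)$ be the set of those $X\in(\F^*)^{N+n}$ for which some nonzero $u$, supported in $[0,l)$, has $\cG u$ supported in $W$. Every maximal minor of $\cG_l$ on rows outside $W$ vanishes on $V(l,W)$. We look for suitable minors by a greedy procedure, which we call the \emph{scan} of $(W,B)$.

Call the elements of $[0,N+n)$ \emph{levels}, and let $B$ be a set of levels. At stage $s\geq 0$, level $x$ corresponds to row $ns+x$. It is \emph{free} at that stage if
\[
ns+x\notin W\qquad\mbox{and}\qquad(x\notin B\ \mbox{ or }\ ns+x<n).
\]
Put $a_0=0$. At stage $s$, let $f_s\leq N+n$ be least such that the vectors $P_x$, with $x\in[a_s,f_s)$ free, have rank $h$. Then put
\[
a_{s+1}=\max\{f_s-n,0\}.
\]
If there is no such $f_s$, stage $s$ \emph{fails} and the scan stops. Note that $a_s\leq N$ and $n(s+1)+a_{s+1}\geq ns+f_s$. Thus each stage examines only rows that come after those of the earlier stages. For admissible $P$ we have two facts.

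\begin{enumerate}
\item[(S)] If stage $s$ succeeds, then $[a_s,f_s)$ contains at most $\kappa$ free levels.
\item[(F)] If stage $s$ fails, then either $[a_s,N)$ contains at most $m-1$ free levels, or $[a_s,N+n)$ contains at most $\kappa-1$ free levels.
\end{enumerate}

For (S), choose $u$ with $P_{f_s-1}u\neq0$ and $P_xu=0$ for all free $x\in[a_s,f_s-1)$. If $u\notin U$, there are at most $\kappa-1$ such $x$. If $u\in U$, then $f_s\leq N$, and there are at most $m-1$. For (F), choose $u\neq0$ with $P_xu=0$ for all free $x\geq a_s$. The two alternatives correspond to $u\in U$ and $u\notin U$.

We shall repeatedly use the estimate
\begin{equation}\label{binom}
\sum_{i\leq t}\binom{nL}{i}\leq L^t(1+1/L)^{nL}\leq e^nL^t .
\end{equation}

\begin{lemma}\label{success}
Let $1\leq l\leq L$ and $b\geq1$ be integers. If the first $l$ stages of the scan of $(W,B)$ succeed whenever $|B|<b$, then
\[
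\Pr\big(X\in V(l,W)\big)\leq e^n\left(\frac{L^2}{q-1}\right)^b .
\]
\end{lemma}

\begin{proof}
Let $|B|<b$. At each stage $s<l$ choose $h$ free levels in $[a_s,f_s)$ with independent $P_x$, and let $Z_s$ be the corresponding rows. Take the minor of Lemma \ref{leading}. Each row $i<n$ of $\cG_l$ is a multiple of $X_i$, and we divide the minor by $X_i$ for each such row that was chosen. The quotient still vanishes on $V(l,W)$, since the multipliers are nonzero. Its leading monomial contains no $X_x$ with $x\in B$, and its exponents are at most $l$. Now apply Lemma \ref{footprint} and (\ref{binom}), noting that $N+n\leq nL$.
\end{proof}

A \emph{run} of $W$ is a maximal interval contained in $W$. The next lemma is the main step. It says that a support with many runs can be made to fail only by a large set $B$.

\begin{lemma}\label{failure}
Let $P$ be admissible. Suppose that stage $s$ of the scan of $(W,B)$ fails, and let $b=|B|$.
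\begin{enumerate}
\item[(a)] If $b\leq\rho/3$ and $|W|<d+\rho/3$, then $a_s=0$ and $|W\cap[ns,ns+N)|\geq d-\rho/3$.
\item[(b)] If $b>\rho/3$ and $|W|<d$, then $W$ has at most $15\theta^2b$ runs.
\end{enumerate}
\end{lemma}

\begin{proof}
Starting from stage $s$, pass repeatedly to the last earlier stage with a strictly smaller starting level, until the starting level is $0$. This produces stages $s_0<\dots<s_J=s$ whose starting levels $x_j=a_{s_j}$ satisfy $0=x_0<\dots<x_J$. For $j<J$, the choice of $s_j$ gives $a_{s_j+1}\geq x_{j+1}>0$, and hence $f_{s_j}\geq x_{j+1}+n$. Put
\[
\Delta_j=x_{j+1}-x_j,\qquad I_j=[x_j,x_{j+1}+n)\qquad(j<J).
\]
Put $I_J=[x_J,N)$ if the first alternative in (F) holds, and $I_J=[x_J,N+n)$ otherwise. The intervals of rows $ns_j+I_j$, for $0\leq j\leq J$, are pairwise disjoint. Let
\[
w_j=|W\cap(ns_j+I_j)|,\qquad b_j=|B\cap I_j| .
\]
A level that is not free belongs to $B$ or corresponds to a row in $W$. So (S) and (F) give
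\begin{equation}\label{wj}
w_j\geq\Delta_j+\rho-b_j\quad(j<J),\qquad w_J\geq d-x_J-b_J .
\end{equation}

(a) Summing (\ref{wj}) gives $|W|\geq d+J(\rho-b)-b$. If $J\geq1$, this is at least $d+\rho/3$. Hence $J=0$ and $a_s=0$. The second alternative in (F) would give $|W|\geq N+\rho+1-b>d+\rho/3$. So $I_J=[0,N)$, and the claim follows from (\ref{wj}).

(b) For $j<J$ let $c_j=|B\cap[x_{j+1},x_{j+1}+n)|$. Discard the indices $j<J$ with $\Delta_j<n$ and $c_j>\rho/2$, and let $K$ be the set of remaining indices $j<J$. If $x\in B$ is counted by $c_j$ for a discarded $j$, then $[x_j,x_{j+1})\subseteq[x-2n,x)$. The intervals $[x_j,x_{j+1})$ are disjoint, so
\begin{equation}\label{discard}
\sum_{j\ \mathrm{discarded}}\Delta_j\leq\frac2\rho\sum_{j\ \mathrm{discarded}}\Delta_jc_j\leq\frac2\rho\cdot2nb=4\theta b .
\end{equation}
The intervals $[x_j,x_{j+1})$ and $I_J$ together contain at most $b$ elements of $B$. The intervals $[x_{j+1},x_{j+1}+n)$ with $\Delta_j\geq n$ are pairwise disjoint, so the corresponding $c_j$ sum to at most $b$. Every other $j\in K$ has $c_j\leq\rho/2$. Therefore
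\begin{equation}\label{bj}
\sum_{j\in K\cup\{J\}}b_j\leq2b+|K|\rho/2 .
\end{equation}
Let $w'$ be the number of elements of $W$ outside all the intervals $ns_j+I_j$ with $j\in K\cup\{J\}$. By (\ref{wj}), (\ref{discard}) and (\ref{bj}),
\[
d>|W|\geq w'+(x_J-4\theta b)+|K|\rho+(d-x_J)-2b-|K|\rho/2 .
\]
It follows that
\[
w'+|K|\rho/2\leq(4\theta+2)b\leq5\theta b,\qquad n|K|\leq10\theta^2b .
\]
At most $\kappa+b_j$ rows of $ns_j+I_j$ lie outside $W$, so this interval meets at most $1+\kappa+b_j\leq n+b_j$ runs of $W$. Also $n=\theta\rho<3\theta b$. By (\ref{bj}), the number of runs of $W$ is at most
\[
w'+n|K|+n+2b+|K|\rho/2\leq(10\theta^2+8\theta+2)b\leq15\theta^2b .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{matrix}]
We have $q\geq L^{32\theta^2}$. If $b>\rho/3$, then $e^{2n}\leq e^{6\theta b}\leq L^{\theta^2b}$, and so
\begin{equation}\label{small}
e^{2n}L^{30\theta^2b}\left(\frac{L^2}{q-1}\right)^b\leq\big(2L^{2-\theta^2}\big)^b\leq1000^{-b}.
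\end{equation}

\emph{Property (i).} Let $E\subseteq[N,n\lambda)$ with $|E|\leq\rho/3$, and let $W=[m,N)\cup E$. Then $|W|<d+\rho/3$. Consider the scan of $(W,B)$ with $|B|\leq\rho/3$.

At stage $0$ the levels in $[0,m)$ are free, and so are at least $n-2\rho/3\geq\kappa$ levels in $[N,N+n)$. By (F) this stage succeeds. Moreover $f_0>N$, because $m<h$. Later stages therefore examine only rows beyond $N$, and in each of them at most $2\rho/3$ of the examined levels are not free. If such a stage $s$ failed, Lemma \ref{failure}(a) would give $a_s=0$. Then $[0,n)$ would contain at least $\kappa$ free levels, contrary to (F). So all stages succeed.

For $s\geq1$, (S) gives $f_s-a_s\leq\kappa+2\rho/3=n-\rho/3$, and hence $a_{s+1}\leq\max\{a_s-\rho/3,0\}$. Since $a_1\leq N$, we get $a_\lambda=0$. The first $\lambda$ stages thus examine only rows below $n\lambda$. They are unchanged if $W$ is replaced by
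\[
W_E=[m,N)\cup E\cup[n\lambda,\infty).
\]
Let $b_0=\lfloor\rho/3\rfloor+1$. By (\ref{binom}) there are at most $e^nL^{b_0}$ sets $E$. By Lemma \ref{success} and (\ref{small}), with probability at least $0.999$ the point $X$ lies in none of the sets $V(\lambda,W_E)$.

Assume this, and let $u$ be as in (i). By shifting we may take $t=0$. The entries of $\cG u$ in $[N,n\lambda)$ depend only on $u_1,\dots,u_{\lambda-1}$ and on $u_0$ modulo $U$. Set all other $u_s$ to zero. Since $A$ is MDS, we can add to $u_0$ an element of $U$ so that $P_xu_0=0$ for $x<m$. The image of the new sequence is supported in some $W_E$, so the new sequence is zero. This proves (i).

\emph{Property (ii).} Call $W$ \emph{concentrated} if, for some $s$, at most $\rho/3$ of its elements lie outside $[ns,ns+N)$. Let $\mathcal W$ be the family of sets $W\subseteq[0,nL)$ with $|W|<d$ that are not concentrated. For $W\in\mathcal W$, let $b(W)$ be the least size of a set $B$ for which one of the first $L$ stages fails. Such a set exists: if $B$ contains all levels, none is free at stage $1$.

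By Lemma \ref{failure}(a) we have $b(W)>\rho/3$. By Lemma \ref{failure}(b), $W$ has at most $15\theta^2b(W)$ runs. A set with $r$ runs is determined by the at most $2r$ indices $i\in[0,nL)$ such that it contains exactly one of $i-1$ and $i$. So, by (\ref{binom}), at most $e^nL^{30\theta^2b}$ sets $W\in\mathcal W$ have $b(W)=b$. Lemma \ref{success} and (\ref{small}) now give
\[
\Pr\Big(X\in\bigcup_{W\in\mathcal W}V(L,W)\Big)\leq\sum_{b\geq1}1000^{-b}=\frac1{999}.
\]

Assume that (i) holds and that $X$ lies outside this union. Suppose that $\wt(\cG u)<d$ for a nonzero $u$ of finite support. We may assume that its first nonzero term is $u_0$. Since $(\lambda-1)\rho/3\geq d$, one of the $\lambda-1$ disjoint intervals
\[
[nt+N,n(t+\lambda)),\qquad t=0,\lambda,\dots,(\lambda-2)\lambda,
\]
contains at most $\rho/3$ nonzero entries of $\cG u$. For this $t$, let $u'$ be the restriction of $u$ to $[0,t+1)$. By (i), $\cG u'$ is supported in $[0,nt+N)\subseteq[0,nL)$ and agrees with $\cG u$ on $[0,nt+N)$. Its support $W$ therefore has $|W|<d$, and $X\in V(L,W)$. Hence $W$ is concentrated, say on $[ns,ns+N)$.

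Apply (i) to $u'$ at all times $t'\geq s$ and all times $t'\leq s-\lambda$. We find that $u'_s\in U$ and that all other terms of $u'$ vanish. As $u'\neq0$ and $A$ is MDS, this gives $|W|\geq d$, a contradiction.
\end{proof}

The following example shows how the scan responds to the set $B$.

\begin{example}
Let $n=3$, $h=2$, $m=1$, $\nu=0$ and $q$ odd. The matrix $P$ with rows $(1,0)$, $(1,1)$, $(1,2)$, $(0,1)$, $(0,1)$, $(0,1)$ is admissible. Take $W=\{0,1\}$ and $l=2$. For $B=\emptyset$ the scan selects the rows $2,3,4,5$, and the minor is
\[
\left|\begin{array}{cccc}
X_2&2X_2&0&0\\
0&X_3&X_0&0\\
0&X_4&X_1&X_1\\
0&X_5&X_2&2X_2
\end{array}\right|
=X_1X_2^2X_3-2X_0X_2^2X_4+X_0X_1X_2X_5 .
\]
Its leading monomial is $X_1X_2^2X_3$. For $B=\{3\}$ the scan selects the rows $2,4,5,7$. The minor is then $X_2^2X_4^2-X_1X_2X_4X_5$, and its leading monomial $X_2^2X_4^2$ avoids $X_3$.
\end{example}

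\section{Constructions of optimal convolutional codes}\label{sec:constructions}

We first reduce arbitrary Forney indices to two consecutive values. Call an $n\times h$ encoder \emph{good} if it is basic and column reduced, its first $m$ columns have degree $\nu$, its other columns have degree $\nu+1$, and it generates a code of distance $d$. Given the indices $\nu_1\leq\dots\leq\nu_k$, put $\epsilon_c=\nu_c-\nu-1\geq0$ for $m<c\leq k$.

\begin{lemma}\label{reduction}
If $[g_1\ \cdots\ g_{k+1}]$ is a good encoder, then the columns
\[
g_1,\dots,g_m,\qquad g_c+z^{\epsilon_c}g_{c+1}\quad(m<c\leq k)
\]
generate a noncatastrophic optimal code with Forney indices $\nu_1,\dots,\nu_k$ and with the same bottom code.
\end{lemma}

\begin{proof}
The new matrix is the old one times a $(k+1)\times k$ polynomial matrix whose first $k$ rows form a triangular matrix with unit diagonal. Hence it is basic. Let $\bar g_c$ be the leading coefficient vector of $g_c$. For $c>m$ the new column $c$ has degree $\nu_c$, and its leading coefficient vector is $\bar g_{c+1}$ or $\bar g_c+\bar g_{c+1}$. These vectors and $\bar g_1,\dots,\bar g_m$ are independent, so the new encoder is column reduced. The new code is contained in the old one and contains its bottom code, so its distance is $d$.
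\end{proof}

Let $m<h<n$ and let $A\in\F^{N\times m}$ be an MDS matrix. Extend $A$ to $P$ by choosing the last $h-m$ columns uniformly at random, and choose $X\in(\F^*)^{N+n}$ uniformly and independently. Define
\begin{equation}\label{encoder}
G(z)=\sum_{t=0}^{\nu+1}G_tz^t,\qquad\mbox{row $j$ of $G_t$}=X_{nt+j}P_{nt+j}\quad(0\leq j<n).
\end{equation}
The coefficient sequence of $G(z)\sum_su_sz^s$ is the sequence $\cG u$ of (\ref{sliding}).

\begin{proposition}\label{anyrate}
With the notation of Section \ref{sec:matrices}, if $q\geq(4\theta(\nu+1))^{64\theta^2}$, then $G(z)$ is good with probability at least $0.98$.
\end{proposition}

\begin{proof}
For $u\notin U$ the vector $Pu$ is uniform in $\F^{N+n}$. There are fewer than $2q^{h-1}$ such $u$ up to scalars, and $\kappa-h+1\geq\rho$. So the probability that $P$ is not admissible is at most
\[
2q^{h-1}\binom{N+n}{\kappa}q^{-\kappa}\leq2e^nL^nq^{-\rho}\leq2\big(L^{2\theta}/q\big)^{\rho}<0.01 .
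\]
It remains to show that properties (i) and (ii) of Theorem \ref{matrix} make $G(z)$ good.

Suppose that the coefficient vectors of $z^\nu$ in the first $m$ columns and of $z^{\nu+1}$ in the other columns satisfy a linear relation. Write its coefficient vector as $u'+u''$, with $u'\in U$ and $u''\in\{0\}\times\F^{h-m}$. Then $G(z)(u''+zu')$ has degree at most $\nu$. Property (i) with $t=0$ gives $u''\in U$ and $u'=0$, so the relation is trivial. Thus $G(z)$ is column reduced with the required degrees.

Next let $u\in\F(z)^h$ with $Gu$ polynomial, and expand $u$ as a Laurent series in $z$. Property (i), for all large $t$ and for all $t\leq-\lambda$, shows that $u$ is a polynomial. Thus $G(z)$ is basic. Its distance is $d$ by (ii).
\end{proof}

For low rates a direct argument gives a much smaller threshold. As in \cite{ALPR2023}, we estimate the two ends of a codeword separately.

\begin{proposition}\label{lowrate}
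If $n\geq12h$ and $q^{1-5h/n}\geq20(\nu+1)$, then $G(z)$ is good with probability at least $0.98$.
\end{proposition}

\begin{proof}
Note that $n\geq24$ and $q\geq20(\nu+1)$. Consider the following property.
\begin{enumerate}
\item[($*$)] For $1\leq l\leq\nu+1$ and every $u\in\F[z]^h$ with $u_0\neq0$ and $\deg u\leq l$, at most $nl/2$ of the first $N$ entries of $Gu$ are zero.
\end{enumerate}
Fix $l$ and $u$, and reveal the pairs $(X_x,P_x)$ in increasing order of $x$. Entry $x$ of $Gu$ is $X_xP_xu_0$ plus a quantity that is already known. If $u_0\notin U$, then $X_xP_xu_0$ is uniform in $\F$. If $u_0\in U$, it is uniform in $\F^*$ for all $x<N$ outside a fixed set of size at most $m-1$. Put $t=\lfloor nl/2\rfloor+2-m\geq5nl/12$. The probability of more than $nl/2$ zeros is at most
\[
\binom Nt(q-1)^{-t}\leq\left(\frac{eN}{t(q-1)}\right)^t\leq\left(\frac{7(\nu+1)}q\right)^{5nl/12}\leq0.35^{10l}q^{-2hl}.
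\]
There are at most $q^{2hl}$ choices of $u$. Summing over $l$, we see that ($*$) fails with probability less than $0.001$.

Let $\widetilde G(z)$ be obtained from $G(1/z)$ by multiplying the first $m$ columns by $z^\nu$ and the others by $z^{\nu+1}$. The coefficients of the last $h-m$ columns of $G$ are independent, uniform, and independent of $X$. So $\widetilde G$ is distributed as (\ref{encoder}) for a row permutation of $A$, and the same estimate applies to it. Assume that ($*$) holds for both matrices. Then $\widetilde G(0)$ has rank $h$, so $G$ is column reduced with the required degrees.

Let $v=Gu$ with $u_0\neq0$, and write $\deg v=\nu+l$. Then $\deg u\leq l$, and $z^{\nu+l}v(1/z)=\widetilde G\tilde u$ for a polynomial vector $\tilde u$ with $\tilde u_0\neq0$. Recall that the first $j$ coefficient vectors of a codeword depend only on the first $j$ terms of the input. There are three cases.
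\begin{itemize}
\item If $l=0$, then $v$ lies in the bottom code and $\wt(v)\geq d$.
\item If $1\leq l\leq\nu+1$, then the first $N$ entries and the last $nl$ entries of $v$ each contain at most $nl/2$ zeros. So $\wt(v)\geq N$.
\item If $l>\nu+1$, then the first $N$ and the last $N$ entries of $v$ are disjoint, and each group has weight at least $N/2$.
\end{itemize}
Hence the distance is $d$.

It remains to bound the probability that ($*$) holds and $G$ is not basic. By ($*$), any set of more than $n/2$ of the rows $P_0,\dots,P_{n-1}$ has rank $h$. Fix a matrix $P$ with this property and a set $S\subset[0,n)$ indexing $h$ independent rows. Fix also all multipliers except the $X_j$ with $j\in[0,n)\setminus S$. The minor of $G(z)$ on the rows $S$ is now fixed and is nonzero at $z=0$. It has at most $h(\nu+1)$ roots $\gamma\in\overline\F$, and the rank of $G(\gamma)$ can drop only at these roots.

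Fix a root $\gamma$, and let $B$ be a set of fewer than $n/3$ of the remaining variables. Since $n-h-n/3>n/2$, there are $h$ indices $j\in[0,n)\setminus S$ with $X_j\notin B$ and with independent $P_j$. Row $j$ of $G(\gamma)$ is $X_jP_j$ plus a fixed vector. So the minor on these rows has the product of their $X_j$ as its leading monomial. By Lemma \ref{footprint}, $G(\gamma)$ has rank less than $h$ with probability at most $2^n(q-1)^{-n/3}$. The sum over the roots is at most
\[
h(\nu+1)2^n\big(19(\nu+1)\big)^{-n/3}\leq\frac n{12}\left(\frac8{19}\right)^{n/3}<0.01 .\qedhere
\]
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $1\leq k\leq n-2$ and $0\leq\nu_1\leq\dots\leq\nu_k$. Let $\nu=\nu_1$ have multiplicity $m$, and put $N=n(\nu+1)$ and $\theta=n/\lfloor(n-k)/2\rfloor$. Suppose that the prime power $q$ satisfies one of the following conditions:
\begin{enumerate}
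\item[(a)] $q\geq\big(4\theta(\nu+1)\big)^{64\theta^2}$;
\item[(b)] $n\geq12(k+1)$ and $q\geq\big(20(\nu+1)\big)^{n/(n-5k-5)}$.
\end{enumerate}
Then a noncatastrophic optimal code of rate $k/n$ with Forney indices $\nu_1,\dots,\nu_k$ exists over $\F_q$ if and only if an $[N,m]$ MDS code exists over $\F_q$. Moreover, after a scaling of its coordinates, every $[N,m]$ MDS code is the bottom code of such a convolutional code.
\end{theorem}

\begin{proof}
Necessity is part of Proposition \ref{necessary}. Conversely, let the columns of $A$ be a basis of an $[N,m]$ MDS code, and take $h=k+1$. Then $m<h<n$ and $\lceil(n-h)/2\rceil=\lfloor(n-k)/2\rfloor$. By Proposition \ref{anyrate} in case (a), and Proposition \ref{lowrate} in case (b), some encoder (\ref{encoder}) is good. Its bottom code is the column space of $\mathrm{diag}(X_0,\dots,X_{N-1})A$. Lemma \ref{reduction} completes the proof.
\end{proof}

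For long codes with $m\geq2$ the hypothesis on $q$ disappears.

\begin{corollary}\label{exact}
For every $R<1$ there is a constant $C(R)$ with the following property. Let $m\geq2$, and suppose that
\[
k\leq Rn\quad\mbox{and}\quad n\geq(\nu+2)^{C(R)},
\]
or that
\[
n\geq12(k+1)\quad\mbox{and}\quad20(\nu+1)\leq(n/22)^{n/(9k+9)} .
\]
Then, for every prime power $q$, a noncatastrophic optimal code of rate $k/n$ with Forney indices $\nu_1,\dots,\nu_k$ exists over $\F_q$ if and only if an $[N,m]$ MDS code exists over $\F_q$. In particular, it exists whenever $q\geq N-1$.
\end{corollary}

\begin{proof}
If $q<d$, neither code exists, by Proposition \ref{necessary}. So let $q\geq d$. In the first case, taking $C(R)$ large gives $n-k\geq2$, and then $\theta\leq3/(1-R)$. Since $q>(1-R)n$, condition (a) holds for large $C(R)$. In the second case $n/(n-5k-5)\leq1+9(k+1)/n$. So the threshold in (b) is at most $20N/22\leq N-k\leq d$. The last claim follows from the existence of extended Reed--Solomon codes.
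\end{proof}

In the range of Corollary \ref{exact}, the condition $q\geq N-1$ is also necessary when $m=2$, by Proposition \ref{necessary}. It is necessary when $q$ is prime, by Ball's theorem \cite{Ball2012} that an $[N,m]$ MDS code over a prime field with $2\leq m\leq N-2$ has $N\leq q+1$. For the other fields, the corollary turns the existence problem into the classical MDS conjecture. A proof of that conjecture has recently been announced \cite{MDS2026}; we do not use it. As a numerical instance, condition (b) shows that for $\nu<400$ a noncatastrophic MDS convolutional code of rate $2/100$ and degree $2\nu$ exists over $\F_q$ exactly when $q\geq100\nu+99$.

\begin{corollary}\label{simple}
Let $m=1$ and $k\leq n-2$. Then a noncatastrophic optimal code with the given indices exists over every field that satisfies (a) or (b) of Theorem \ref{main}. If $n\geq12(k+1)\ln(20(\nu+1))$, it exists for all $q\geq43(\nu+1)$ and for no $q\leq\nu$.
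\end{corollary}

\begin{proof}
The repetition code is an $[N,1]$ MDS code over every field. Under the last hypothesis the threshold in (b) is at most $20e^{3/4}(\nu+1)<43(\nu+1)$. The nonexistence claim is part of Proposition \ref{necessary}.
\end{proof}

The hypothesis on $q$ cannot be removed from Theorem \ref{main}: for $m=1$, Proposition \ref{necessary} shows that the threshold must grow at least linearly in $\nu$. The equivalence also fails for some parameters with $m\geq2$.

\begin{example}
Let $q\geq3$, $n=q+1$ and $k=q$, with Forney indices $0,\dots,0,1$. Then $m=q-1$ and $d=3$, and a $[q+1,q-1]$ MDS code exists. A noncatastrophic code with these indices is the kernel of the row formed by the signed maximal minors of its encoder. These minors have degree at most $1$. If one of them is zero, there is a codeword of weight $1$. Otherwise each is a monomial multiple of one of the $q$ polynomials $1$ and $z-a$, $a\in\F^*$. Two of the $q+1$ minors are then multiples of the same polynomial in this list, which gives a codeword of weight $2$. So no such code is optimal. Compare \cite{Lieb2018}, where codes of rate $(n-1)/n$ and degree $1$ are counted.
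\end{example}

We finish with an algebraic construction that covers all parameters. Identify $v\in\F[z]^n$ with $\sum_iv_ix^i\in\F[x]$, so that $z$ acts as $x^n$. Let $\alpha$ be a primitive element of $\F$ and $g(x)=\prod_{i=0}^{d-2}(x-\alpha^i)$. For $\mu\in\F^*$, let $G_\mu(z)$ have the columns
\begin{equation}\label{Gmu}
x^{c-1}g\quad(1\leq c\leq m),\qquad x^{c-1}(1+\mu z^{\epsilon_c}x)\,g\quad(m<c\leq k).
\end{equation}
Setting $\mu=0$ would give the encoder of \cite{SGR2001}. In case (a) below we bound the gaps in a codeword, in the manner of \cite{RY1999}. In case (b) we use the weight-retaining argument of \cite{MCJ1973,SGR2001}.

\begin{theorem}\label{algebraic}
Let $1\leq k<n$, let $0\leq\nu_1\leq\dots\leq\nu_k$ be arbitrary, and let $\delta$ be their sum. Suppose that
\begin{enumerate}
\item[(a)] $q>nd(\delta+1)$, or
\item[(b)] $n\mid q-1$ and $q-1\geq n(d-1)/(n-k)$.
\end{enumerate}
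Then, for all but at most $(k-m)(q-1)/n$ of the $q-1$ values of $\mu$, the matrix $G_\mu(z)$ generates a noncatastrophic optimal code with Forney indices $\nu_1,\dots,\nu_k$.
\end{theorem}

\begin{proof}
The degree in $x$ of column $c$ is $N-m+c-1$ for $c\leq m$, and $N-m+c+n\epsilon_c$ for $c>m$. So its degree in $z$ is $\nu_c$. The degrees in $x$ are distinct modulo $n$. Hence the last nonzero entries of the columns of $G_\mu^{hc}$ lie in distinct rows, and $G_\mu$ is column reduced.

Let $\Gamma=\{\alpha^{ni}:0\leq i\leq d-2\}$. In both cases $|\Gamma|\leq(q-1)/n$, and each element of $\Gamma$ arises from at most $n-k$ values of $i$. For $\gamma\in\overline\F$, the columns of $G_\mu(\gamma)$ are the residues modulo $x^n-\gamma$ of $t_1g,\dots,t_kg$, where
\[
t_c=x^{c-1}\quad(c\leq m),\qquad t_c=x^{c-1}(1+\mu\gamma^{\epsilon_c}x)\quad(c>m).
\]
The $t_c$ are linearly independent and have degree at most $k<n$. If $\gamma\notin\Gamma$, then $g$ is prime to $x^n-\gamma$, so $G_\mu(\gamma)$ has rank $k$.

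If $\gamma\in\Gamma$, then $(x^n-\gamma)/\gcd(x^n-\gamma,g)$ has a monic divisor $p_\gamma\in\overline\F[x]$ of degree $k$. If $G_\mu(\gamma)$ has rank less than $k$, then some nonzero combination of the $t_c$ is divisible by $p_\gamma$, and so is a scalar multiple of it. The determinant of $t_1,\dots,t_k,p_\gamma$ in the basis $1,x,\dots,x^k$ then vanishes. This determinant is a polynomial in $\mu$ of degree at most $k-m$, and it equals $1$ at $\mu=0$. So $G_\mu$ is basic for all but at most $(k-m)|\Gamma|$ values of $\mu$. Fix a value for which it is basic.

Every codeword is a multiple of $g$. By the BCH bound, its remainder modulo $x^{q-1}-1$ is zero or has weight at least $d$.

In case (a), let $v$ be a nonzero codeword of least weight, and suppose that $\wt(v)<d$. Since $G_\mu$ is basic, a polynomial vector $w$ is a codeword exactly when all minors of order $k+1$ of $[G_\mu\ w]$ vanish. These are linear equations in $w$ whose coefficients have degree at most $\delta$ in $z$. If two successive nonzero coefficient vectors of $v$ were more than $\delta$ steps apart, the part of $v$ before this gap would satisfy the equations on its own and would be a lighter codeword. So, after dividing $v$ by a power of $z$, we have $\deg_xv<nd(\delta+1)\leq q-1$. This contradicts the BCH bound.

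In case (b), write a nonzero codeword as $v=(x^{q-1}-1)^sw$, with $w$ not divisible by $x^{q-1}-1$. Since $x^{q-1}-1=z^{(q-1)/n}-1$ and $G_\mu$ is basic, $w$ is a codeword. By the BCH bound, the exponents occurring in $w$ meet at least $d$ residue classes modulo $q-1$. Multiplication by $(x^{q-1}-1)^s$ acts injectively on the terms of each class and keeps them in that class. Hence $\wt(v)\geq d$.
\end{proof}

If $k\leq n-2$, we may apply case (a) with $k+1$ columns of degrees $\nu$ and $\nu+1$, whose degrees sum to less than $N$, and then use Lemma \ref{reduction}. This gives an algebraic construction over every field with $q>nN^2$, whatever the values of $\nu_2,\dots,\nu_k$.

\section{Conclusion}

We have replaced superregularity by a weight property of sliding matrices that holds over much smaller fields. For rates bounded away from $1$, and for $q$ above a polynomial in the smallest Forney index, noncatastrophic optimal convolutional codes exist over exactly the same fields as the MDS block codes that they must contain. For long codes with $m\geq2$ this determines the possible fields completely in terms of block codes. For all parameters, the doubly exponential fields of \cite{ANP2016} can be replaced by any field above a polynomial bound.

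Two problems remain. The proof of Theorem \ref{main} is probabilistic, and the exponent in condition (a) is large; an explicit construction for $q\geq N-1$ would be desirable. Also, when $n$ and $k$ are fixed and $\nu$ grows, we do not determine the smallest field. For $m\geq2$, Proposition \ref{necessary}, Theorem \ref{algebraic}(b) and the prime number theorem for arithmetic progressions place its size between $d$ and $(1+o(1))\,nd/(n-k)$.

\end{document}
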